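\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[The sharp threshold for Poisson stable solutions of SDEs]
{The Sharp Lipschitz Threshold for Poisson Stable Solutions of Semi-linear Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how large the nonlinear terms of the equation
$$
dx(t)=(Ax(t)+F(t,x(t)))dt+G(t,x(t))dW(t)
$$
may be if it is to inherit the recurrence of its coefficients. Let $\|e^{tA}\|\le Ne^{-\nu t}$, let $F(\cdot,0)$ and $G(\cdot,0)$ be bounded, and let $L_F,L_G$ be Lipschitz constants of $F,G$ in $x$. If
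$$
2NL_F+N^2L_G^2<2\nu,
$$
then exactly one solution is bounded in probability, and its law on path space has the same character of recurrence as $(F,G)$. No continuity in $t$ uniformly on bounded sets is needed. The inequality is optimal for all $N$ and $\nu$: whenever it fails, there is an autonomous equation whose solutions all escape to infinity. In finite dimensions the only further admissible case is equality with $N>1$.
\end{abstract}

\maketitle

\section{Introduction}

A continuous function on the real line is Poisson stable if it is a locally uniform limit of its own translates, both along times tending to $+\infty$ and along times tending to $-\infty$. Periodic, quasi-periodic, almost periodic, almost automorphic and Birkhoff recurrent functions are all of this kind. B. A. Shcherbakov \cite{Sch72,Sch75} showed how to treat these classes together: one looks for a solution whose translates converge whenever those of the equation do.

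D. Cheban and Z. Liu \cite{CL} carried this method over to the equation
\begin{equation}\label{SDE}
dx(t)=(Ax(t)+F(t,x(t)))dt+G(t,x(t))dW(t)
\end{equation}
in a Hilbert space, where $A$ generates a $C_0$-semigroup $U$ with
\begin{equation}\label{exp}
\|U(t)\|\le Ne^{-\nu t}\quad(t\ge0),\qquad N\ge1,\ \nu>0 .
\end{equation}
Let $F(\cdot,0)$ and $G(\cdot,0)$ be bounded, and let $\mathcal L$ be a common Lipschitz constant of $F$ and $G$. Their main result \cite[Theorem 4.6]{CL} gives an $L^2$-bounded solution if $N\mathcal L<\nu/\sqrt{2+\nu}$. It shows that the laws of this solution are uniformly comparable with $(F,G)$ if
\begin{equation}\label{old}
N\mathcal L<\frac{\nu}{2\sqrt{1+\nu}}
\end{equation}
and if $F,G$ are continuous in $t$ uniformly on bounded sets. The last hypothesis is their condition (C3), and its removal is left open in \cite[Remark 6.3]{CL}.

X. Liu and Z. Liu \cite{LL} extended this theory to L\'evy noise within the same framework. Almost periodic and almost automorphic solutions of \eqref{SDE} are studied in \cite{DT,KMR,BCM,RdF}. Laws on path space go back to \cite{DT}, and uniformity on compact sets is used in \cite{RdF}. M. Cheng and Z. Liu \cite{ChL1,ChL2} treated monotone equations by applying It\^o's formula to $|x|^2$. Their first paper covers periodic, almost periodic and almost automorphic coefficients, with uniformity on compact sets. The second covers all of Shcherbakov's classes under an analogue of (C3).

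For $N=1$, It\^o's formula leads to the familiar dissipativity condition $2L_F+L_G^2<2\nu$ (see also \cite{DZ2}). For $N>1$ this argument is not available. The classical conditions are then $NL_F<\nu$ when $L_G=0$ \cite[\S3.1]{Pazy} and $N^2L_G^2<2\nu$ when $L_F=0$ (compare \cite{Hau}). Combining them by Minkowski's inequality gives only $NL_F/\nu+NL_G/\sqrt{2\nu}<1$.

In this paper we find the exact condition. Put
\begin{equation}\label{kappa}
\kappa_p:=\nu-NL_F-\frac{p-1}{2}N^2L_G^2\qquad(p\ge2).
\end{equation}
We prove that \emph{all equations with given constants $N,\nu,L_F,L_G$ inherit the recurrence of their coefficients if and only if $\kappa_2>0$} (Theorem \ref{main} and Corollary \ref{iff}). To our knowledge, for $N>1$ both directions are new. For $L_F=L_G=\mathcal L$ the condition reads
$$
N\mathcal L<\sqrt{1+2\nu}-1,
$$
which exceeds the bound in \eqref{old} by a factor between $2$ and $2\sqrt2$.

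We also remove (C3), and we remove Lagrange stability from the pseudo-periodic and pseudo-recurrent cases of \cite[Corollary 4.7]{CL}. Recurrence holds for laws on path space in the Wasserstein metric. The noise may be infinite-dimensional, and the smallness condition is needed only on average in time.

The paper has the following plan.

Section 2 fixes the notation and recalls Shcherbakov's theorem and the standard estimates on finite time intervals.

Section 3 contains the key inequality, which concerns linear equations (Theorem \ref{lin}). It combines two known devices: the equivalent norm used in the perturbation theory of semigroups \cite{Pazy}, and It\^o's formula for $U(T-t)x(t)$, as in the mild It\^o formula of \cite{DJR}. The point is to renorm $L^p(\Omega;H)$ rather than $H$.

Section 4 deals with semi-linear equations. We show that exponential contraction in any one moment forces comparability (Theorem \ref{contr} and Corollary \ref{rec}), and we deduce the main theorem. The solution is constructed by the classical method of starting in the remote past \cite{DZ2,DF}.

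Section 5 proves optimality (Theorem \ref{sharp}), and Section 6 gives two applications.

\section{Preliminaries}

\subsection{Poisson stable functions and comparability}

Let $(X,\rho)$ be a complete metric space, and give $C(\R,X)$ the topology of locally uniform convergence. Write $\varphi^\tau(t)=\varphi(t+\tau)$. The classes of Poisson stable functions are defined as in \cite[\S2.2]{CL}. We shall use the following definitions directly.

A number $\tau$ is an \emph{$\varepsilon$-almost period} of $\varphi$ if $\rho(\varphi(t+\tau),\varphi(t))<\varepsilon$ for all $t$. The function $\varphi$ is \emph{pseudo-periodic} if, for each $\varepsilon>0$, its $\varepsilon$-almost periods are unbounded above and below. It is \emph{pseudo-recurrent} if, for all $\varepsilon>0$ and $l\in\R$, there is $L\ge l$ such that for every $\tau_0$ some $\tau\in[l,L]$ satisfies
$$
\sup_{|t|\le1/\varepsilon}\rho(\varphi^{\tau_0+\tau}(t),\varphi^{\tau_0}(t))\le\varepsilon .
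$$
It is \emph{Bochner} (respectively, \emph{Bohr}) \emph{almost automorphic} if every real sequence has a subsequence $\{t_n\}$ such that, for some function $\psi$, we have $\varphi^{t_n}\to\psi$ and $\psi^{-t_n}\to\varphi$ pointwise (respectively, locally uniformly).

Let $\mathfrak M_\varphi$ be the set of sequences $\{t_n\}$ for which $\varphi^{t_n}$ converges in $C(\R,X)$. One calls $\varphi$ \emph{uniformly comparable} with $\psi$ if $\mathfrak M_\psi\subseteq\mathfrak M_\varphi$. The two functions may take values in different spaces.

\begin{theorem}[{\cite{Sch72,Sch75}; see \cite[Theorem 2.26]{CL}}]\label{Sch}
Let $\varphi$ be uniformly comparable with $\psi$. Each of the following properties passes from $\psi$ to $\varphi$: stationarity, $\tau$-periodicity, quasi-periodicity with given frequencies, Bohr almost periodicity, Bohr almost automorphy, Birkhoff recurrence, Lagrange stability, Levitan almost periodicity, almost recurrence and Poisson stability. If $\psi$ is Lagrange stable, then pseudo-periodicity and pseudo-recurrence pass to $\varphi$ as well.
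\end{theorem}

\subsection{The coefficients}

Let $H\neq\{0\}$ and $K$ be real separable Hilbert spaces. Let $\mathrm{HS}(K,H)$ be the space of Hilbert--Schmidt operators, whose norm is also written $|\cdot|$. The setting of \cite{CL} is $K=\R$. Throughout, $U$ satisfies \eqref{exp}.

Fix $A_0,L_F,L_G\ge0$. Let $\mathcal B$ be the set of Borel maps $\phi=(F,G):\R\times H\to H\times\mathrm{HS}(K,H)$ such that, for all $t,u,v$,
\begin{enumerate}
\item[(C1)] $|F(t,0)|\le A_0$ and $|G(t,0)|\le A_0$;
\item[(C2)] $|F(t,u)-F(t,v)|\le L_F|u-v|$ and $|G(t,u)-G(t,v)|\le L_G|u-v|$.
\end{enumerate}
We regard $\phi$ as the function $t\mapsto\phi(t,\cdot)$, with values in the set $Y$ of time-independent maps satisfying (C1) and (C2). Choose a dense sequence $\{u_j\}$ in $H$. The set $Y$ carries two complete metrics,
$$
\rho_c(a,b)=\sum_{j\ge1}2^{-j}\big(1\wedge|a(u_j)-b(u_j)|\big),\quad
\rho_b(a,b)=\sum_{j\ge1}2^{-j}\Big(1\wedge\sup_{|u|\le j}|a(u)-b(u)|\Big).
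$$
By (C2), $\rho_c$ metrizes pointwise convergence. Thus $F$ and $G$ are continuous exactly when $\phi\in C(\R,(Y,\rho_c))$. Condition (C3) of \cite{CL} says that $\phi\in C(\R,(Y,\rho_b))$, and recurrence is measured there by $\rho_b$. The identity map $(Y,\rho_b)\to(Y,\rho_c)$ is uniformly continuous, so hypotheses stated in $\rho_c$ are the weaker ones.

\subsection{Mild solutions and their laws}

Let $W$ be a two-sided cylindrical Wiener process on $K$, defined on a filtered space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in\R},\P)$ satisfying the usual conditions. For $s\le t$, the increment $W(t)-W(s)$ is $\mathcal F_t$-measurable and independent of $\mathcal F_s$.

A \emph{solution} of \eqref{SDE} on an interval is a continuous adapted process such that, for $s\le t$ in that interval,
$$
x(t)=U(t-s)x(s)+\int_s^tU(t-r)F(r,x(r))dr+\int_s^tU(t-r)G(r,x(r))dW(r).
$$
It is \emph{bounded in probability} if $\sup_t\P(|x(t)|>R)\to0$ as $R\to\infty$.

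For $\phi\in\mathcal B$ and $\mathcal F_s$-measurable $u$, there is a unique solution $x_\phi(\cdot\,;s,u)$ on $[s,\infty)$ with initial value $u$ \cite[Theorem 7.2]{DZ}. Two solutions coincide a.s. on the event where their initial values coincide. For deterministic $u$, the solution is independent of $\mathcal F_s$, and its law does not depend on the choice of the Wiener process.

\begin{lemma}\label{finite}
Let $q,T>0$ and $J=[s,s+T]$. There is $C=C(q,T,N,A_0,L_F,L_G)$ such that, for $\phi\in\mathcal B$ and $\mathcal F_s$-measurable $u,v$,
\begin{gather}
\E\Big[\sup_{t\in J}|x_\phi(t;s,u)|^q\,\Big|\,\mathcal F_s\Big]\le C(1+|u|^q),\label{f1}\\
\E\Big[\sup_{t\in J}|x_\phi(t;s,u)-x_\phi(t;s,v)|^q\,\Big|\,\mathcal F_s\Big]\le C|u-v|^q.\label{f2}
\end{gather}
If $q>2$, $\psi\in\mathcal B$ and $u\in H$, then
\begin{equation}\label{f3}
\E\sup_{t\in J}|x_\phi(t;s,u)-x_\psi(t;s,u)|^q\le C\,\E\int_J|(\phi-\psi)(r,x_\psi(r;s,u))|^qdr .
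\end{equation}
\end{lemma}

\begin{proof}
For $q>2$ we have the maximal inequality \cite[Proposition 7.3]{DZ}
$$
\E\sup_{t\in J}\Big|\int_s^tU(t-r)g(r)dW(r)\Big|^q\le C(q,T,N)\,\E\int_J|g(r)|^qdr .
$$
Multiply the integral equations by the indicator of an arbitrary set in $\mathcal F_s$ on which $u$ and $v$ are bounded. The maximal inequality, (C1), (C2) and Gronwall's lemma then give all three estimates. For $q\le2$, \eqref{f1} and \eqref{f2} follow from the conditional Jensen inequality.
\end{proof}

For $p>0$ put $\|\zeta\|_p=(\E|\zeta|^p)^{1\wedge(1/p)}$. This satisfies the triangle inequality. Our path space is the separable Banach space
$$
\mathcal X=\{x\in C(\R,H):\ e^{-|t|}|x(t)|\to0\text{ as }|t|\to\infty\},\qquad|x|_{\mathcal X}=\sup_te^{-|t|}|x(t)| .
$$
The translations $x\mapsto x^\tau$ form a strongly continuous group on $\mathcal X$, and $|x^\tau|_{\mathcal X}\le e^{|\tau|}|x|_{\mathcal X}$.

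Let $\mathcal P_p$ be the space of laws on $\mathcal X$ with finite $p$-th moment. It is complete for the Wasserstein metric $\mathcal W_p$, defined as the infimum of $\|\zeta-\zeta'\|_p$ over all couplings. Evaluation at $0$ maps $\mathcal P_p$ uniformly continuously into the space of laws on $H$ with the bounded Lipschitz metric. Hence recurrence in $\mathcal P_p$ implies recurrence in distribution in the sense of \cite{CL}.

\section{Linear equations}

Fix $p\ge2$. Let $h:[0,\infty)\to[1,\infty)$ be nondecreasing, Lipschitz and piecewise $C^1$, with $h(0)=1$ and right derivative $h'$. Except in one borderline case, we shall take $h\equiv1$. Put
$$
w(\tau)=\frac{e^{\nu\tau}}{h(\tau)},\qquad n(\tau)=w(\tau)\|U(\tau)\|\le N,\qquad
\|\zeta\|_*=\sup_{\tau\ge0}w(\tau)\|U(\tau)\zeta\|_p .
$$
Then
\begin{equation}\label{equiv}
\|\zeta\|_p\le\|\zeta\|_*\le N\|\zeta\|_p\qquad(\zeta\in L^p(\Omega;H)).
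\end{equation}
The supremum is taken outside the expectation, so each term is still the moment of a Hilbert norm, to which It\^o's formula applies.

For $m,a,b\ge0$ define
$$
Q(m,a,b)=\sup_{\tau\ge0}\Big\{2\frac{h'(\tau)}{h(\tau)}m^2+2n(\tau)ma+(p-1)n(\tau)^2b^2\Big\}.
$$
This function is continuous, nondecreasing in each variable and homogeneous of degree two. If $h\equiv1$, then
\begin{equation}\label{Q}
Q(m,a,b)\le2Nma+(p-1)N^2b^2 .
\end{equation}

\begin{theorem}\label{lin}
Let $f,g$ be progressively measurable, with $\|f(t)\|_p$ and $\|g(t)\|_p$ locally bounded. Let $x$ be a mild solution of
$$
dx(t)=(Ax(t)+f(t))dt+g(t)dW(t)
$$
on $[s,\infty)$, with $x(s)\in L^p$. Then $m(t):=\|x(t)\|_*$ satisfies
\begin{equation}\label{key}
e^{2\nu t}m(t)^2\le e^{2\nu s}m(s)^2+\int_s^te^{2\nu r}Q\big(m(r),\|f(r)\|_p,\|g(r)\|_p\big)dr\qquad(t\ge s).
\end{equation}
\end{theorem}

\begin{proof}
The function $m$ is locally bounded by the Burkholder--Davis--Gundy inequality. It is measurable because the supremum defining it may be taken over rational $\tau$.

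Fix $T\ge t$. On $[s,T]$ consider the It\^o process
$$
y(r)=U(T-s)x(s)+\int_s^rU(T-\sigma)f(\sigma)d\sigma+\int_s^rU(T-\sigma)g(\sigma)dW(\sigma).
$$
By the semigroup law, $y(r)=U(T-r)x(r)$ a.s. for each $r$. Put
$$
a(r)=\|U(T-r)\|\,\|f(r)\|_p,\qquad b(r)=\|U(T-r)\|\,\|g(r)\|_p .
$$
Apply It\^o's formula to $|y|^p$. The Hessian of this function has norm at most $p(p-1)|y|^{p-2}$. The stochastic integral has mean zero, since $\E\sup_r|y(r)|^p<\infty$. Hence $\Psi=\E|y|^p$ is absolutely continuous, and H\"older's inequality gives
$$
\Psi'\le p\,\Psi^{1-1/p}a+\frac{p(p-1)}2\Psi^{1-2/p}b^2\quad\text{a.e.}
$$
For $\varepsilon>0$, the function $Z=(\Psi+\varepsilon)^{1/p}$ therefore satisfies $(Z^2)'\le2Za+(p-1)b^2$. Consequently,
$$
\frac{d}{dr}\frac{Z(r)^2}{h(T-r)^2}\le\frac1{h(T-r)^2}\Big\{2\frac{h'(T-r)}{h(T-r)}Z^2+2Za+(p-1)b^2\Big\}.
$$
Multiply by $e^{2\nu T}$, integrate over $[s,t]$, and let $\varepsilon\to0$. We have $e^{2\nu T}h(T-r)^{-2}=e^{2\nu r}w(T-r)^2$ and $w(T-r)\|y(r)\|_p\le m(r)$. Since $h'\ge0$, we obtain
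$$
e^{2\nu t}w(T-t)^2\|U(T-t)x(t)\|_p^2\le e^{2\nu s}m(s)^2+\int_s^te^{2\nu r}Q\big(m(r),\|f(r)\|_p,\|g(r)\|_p\big)dr .
$$
The right-hand side does not depend on $T$. Taking the supremum over $T\ge t$ proves \eqref{key}.
\end{proof}

\begin{coro}\label{gron}
Suppose in addition that $\|f(t)\|_p\le\alpha(t)\|x(t)\|_p$ and $\|g(t)\|_p\le\beta(t)\|x(t)\|_p$, where $\alpha,\beta\ge0$ are bounded Borel functions. Then
$$
\|x(t)\|_p\le N\|x(s)\|_p\exp\int_s^t\Big(\frac12Q(1,\alpha(r),\beta(r))-\nu\Big)dr .
$$
\end{coro}

\begin{proof}
By \eqref{equiv}, the integrand in \eqref{key} is at most $Q(1,\alpha(r),\beta(r))e^{2\nu r}m(r)^2$. Apply Gronwall's lemma and then \eqref{equiv} again.
\end{proof}

\section{Semi-linear equations}

\subsection{Contraction implies comparability}

In this subsection $p>0$ is arbitrary, and $L_F,L_G$ need not be small.

\begin{definition}\rm
We call $\phi\in\mathcal B$ \emph{$p$-contractive} if there are $M,\gamma>0$ such that
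\begin{equation}\label{K}
\E|x_\phi(t;s,u)-x_\phi(t;s,v)|^p\le Me^{-\gamma(t-s)}|u-v|^p\qquad(t\ge s,\ u,v\in H).
\end{equation}
We fix $M$ and $\gamma$, and denote the set of such $\phi$ by $\mathcal B_p$.
\end{definition}

The set $\mathcal B_p$ is invariant under translations. It is closed under pointwise limits of sequences, by \eqref{f3}, dominated convergence and Fatou's lemma.

Inequality \eqref{K} remains true for $\mathcal F_s$-measurable $u,v$ if $\E$ is replaced by $\E[\,\cdot\,|\mathcal F_s]$. For countably valued $u,v$ this follows from independence. The general case follows by approximation, using \eqref{f2} and Fatou's lemma.

\begin{theorem}\label{contr}
The following statements hold.
\begin{enumerate}
\item For $\phi\in\mathcal B_p$, equation \eqref{SDE} has a unique solution $\xi_\phi$ on $\R$ that is bounded in probability. It belongs to $L^p(\Omega;\mathcal X)$, and $\sup_t\E|\xi_\phi(t)|^p<\infty$. For every solution $x$ on a half-line $[s,\infty)$, we have $x(t)-\xi_\phi(t)\to0$ in probability as $t\to+\infty$.
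\item The processes $\xi_\phi(\tau+\cdot)$ and $\xi_{\phi^\tau}$ have the same law.
\item If $\phi_n\in\mathcal B_p$ and $\phi_n\to\psi$ pointwise on $\R\times H$, then $\xi_{\phi_n}\to\xi_\psi$ in $L^p(\Omega;\mathcal X)$.
\item For every $\varepsilon>0$ there is $\delta>0$ such that, for all $\phi,\psi\in\mathcal B_p$,
$$
\sup_{|t|\le1/\delta}\rho_b(\phi(t),\psi(t))\le\delta\quad\Longrightarrow\quad\|\xi_\phi-\xi_\psi\|_{L^p(\Omega;\mathcal X)}\le\varepsilon .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
All constants below are uniform on $\mathcal B_p$.

(1). For $j\in\mathbb Z$ let $\eta_j=x_\phi(\cdot\,;j,0)$. By \eqref{f1}, $\E|\eta_{j-1}(j)|^p\le C$. Apply \eqref{K} on $[j,i]$ and then \eqref{f2} on $[i,i+1]$. For integers $j\le i$ this gives
$$
\E\sup_{[i,i+1]}|\eta_{j-1}-\eta_j|^p\le Ce^{-\gamma(i-j)} .
$$
Summing a geometric series, we see that $\eta_j$ converges as $j\to-\infty$ to a continuous adapted process $\xi_\phi$, and that
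\begin{equation}\label{pull}
\E\sup_{[i,i+1]}|\xi_\phi-\eta_j|^p\le Ce^{-\gamma(i-j)}\quad(j\le i),\qquad\E\sup_{[i,i+1]}|\xi_\phi|^p\le C .
\end{equation}
The second bound follows from the first with $j=i$ and from \eqref{f1}.

By \eqref{f2} we may pass to the limit in $\eta_j(t)=x_\phi(t;s,\eta_j(s))$, so $\xi_\phi$ is a solution. The second bound in \eqref{pull} shows that $\xi_\phi\in L^p(\Omega;\mathcal X)$ and that
\begin{equation}\label{tail}
\E\sup_{|t|\ge l}e^{-p|t|}|\xi_\phi(t)|^p\le Ce^{-pl}\qquad(l\in\mathbb N).
\end{equation}
For any solution $x$, the conditional form of \eqref{K} yields
$$
\E\big[1\wedge|x(t)-\xi_\phi(t)|^p\big]\le\E\big[1\wedge Me^{-\gamma(t-s)}|x(s)-\xi_\phi(s)|^p\big].
$$
Letting $t\to+\infty$ proves the convergence. If $x$ is defined on $\R$ and bounded in probability, letting $s\to-\infty$ proves uniqueness.

(2). The process $\xi_\phi(\tau+\cdot)$ is bounded in probability. It solves the equation with coefficients $\phi^\tau$, driven by $W(\tau+\cdot)-W(\tau)$. By the construction in (1), the law of such a solution does not depend on the Wiener process.

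(3) and (4). Let $l\in\mathbb N$, $q=\max\{p,3\}$ and $\eta=x_\psi(\cdot\,;-2l,0)$. Outside $[-l,l]$ use \eqref{tail}. On $[-l,l]$ use \eqref{pull} with $j=-2l$, for both $\phi$ and $\psi$, and then \eqref{f3}. This gives
\begin{equation}\label{dep}
\E|\xi_\phi-\xi_\psi|_{\mathcal X}^p\le C(e^{-pl}+e^{-\gamma l})+C_l\Big(\E\int_{-2l}^l|(\phi-\psi)(r,\eta(r))|^qdr\Big)^{p/q}.
\end{equation}
The integrand is at most $C(1+|\eta(r)|)^q$, and $\eta$ has moments of all orders by \eqref{f1}. For (3), take $\phi=\phi_n$, apply dominated convergence, and then let $l\to\infty$.

For (4), let $R\in\mathbb N$ and $\delta<\min\{2^{-R},1/(2l)\}$. The hypothesis gives $|(\phi-\psi)(r,u)|\le2^R\delta$ for $|r|\le2l$ and $|u|\le R$. Hence, for $-2l\le r\le l$,
$$
\E|(\phi-\psi)(r,\eta(r))|^q\le(2^R\delta)^q+\frac CR\,\E(1+|\eta(r)|)^{q+1}\le(2^R\delta)^q+\frac{C_l}R .
$$
Now choose $l$, then $R$, then $\delta$ in \eqref{dep}.
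\end{proof}

Define $\mu_\phi(\tau)\in\mathcal P_p$ to be the law of $\xi_\phi(\tau+\cdot)$. By dominated convergence, $\mu_\phi\in C(\R,\mathcal P_p)$. Statement (2) and the bound on translations in $\mathcal X$ give
\begin{equation}\label{mu}
\mu_{\phi^\tau}=\mu_\phi^\tau,\qquad\mathcal W_p(\mu_\phi(t),\mu_\psi(t))\le e^{|t|}\|\xi_\phi-\xi_\psi\|_{L^p(\Omega;\mathcal X)} .
\end{equation}

\begin{coro}\label{rec}
Let $\phi=(F,G)$ be $p$-contractive.
\begin{enumerate}
\item If $\phi^{t_n}\to\psi$ pointwise, then $\mu_\phi^{t_n}\to\mu_\psi$ locally uniformly. If the first convergence is uniform on $\R\times B$ for every bounded $B\subset H$, then the second is uniform on $\R$.
\item If $F$ and $G$ are continuous, then $\mu_\phi$ is uniformly comparable with $\phi\in C(\R,(Y,\rho_c))$. It therefore inherits the recurrence properties of $\phi$ as in Theorem \ref{Sch}.
\item If $\phi$ is pseudo-periodic or pseudo-recurrent with respect to $\rho_b$, then $\mu_\phi$ has the same property. Lagrange stability is not required.
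\item If $\phi(\cdot,u)$ is Bochner almost automorphic for each $u\in H$, then $\mu_\phi$ is Bohr almost automorphic.
\end{enumerate}
\end{coro}

\begin{proof}
(1). The first claim follows from \eqref{mu} and Theorem \ref{contr}(3). For the second, apply Theorem \ref{contr}(4) to the pairs $\phi^{t_n+t},\psi^t$, with $t\in\R$.

(2). Convergence in $C(\R,(Y,\rho_c))$ implies pointwise convergence, so (1) applies.

(3). Given $\varepsilon>0$, let $\delta$ correspond to $\frac\varepsilon2e^{-1/\varepsilon}$ in Theorem \ref{contr}(4). By \eqref{mu}, for all $\tau_0$ and $\tau$,
$$
\sup_{|t|\le1/\delta}\rho_b(\phi^{\tau_0+\tau}(t),\phi^{\tau_0}(t))\le\delta\ \Longrightarrow\ \sup_{|t|\le1/\varepsilon}\mathcal W_p(\mu_\phi^{\tau_0+\tau}(t),\mu_\phi^{\tau_0}(t))<\varepsilon .
$$
Both assertions now follow from the definitions.

(4). Given a real sequence, apply a diagonal argument on $\{u_j\}$ and use (C2). We get a subsequence $\{t_n\}$ and a map $\psi$ with $\phi^{t_n}\to\psi$ and $\psi^{-t_n}\to\phi$ pointwise. Then $\psi\in\mathcal B_p$, and we apply (1) twice.
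\end{proof}

\subsection{The threshold}

Let $\ell_F(t)\le L_F$ and $\ell_G(t)\le L_G$ be the least Lipschitz constants of $F(t,\cdot)$ and $G(t,\cdot)$. They are Borel functions of $t$. Recall $\kappa_p$ from \eqref{kappa}.

\begin{theorem}\label{main}
Consider equation \eqref{SDE} under \eqref{exp}, {\rm(C1)} and {\rm(C2)}. Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $2NL_F+N^2L_G^2<2\nu$;
\item[(b)] $\displaystyle\sup_{s\in\R}\frac1T\int_s^{s+T}\big(2N\ell_F(r)+N^2\ell_G(r)^2\big)dr<2\nu$ for some $T>0$;
\item[(c)] $2NL_F+N^2L_G^2=2\nu$ and $\limsup_{t\downarrow0}\|U(t)\|<N$.
\end{enumerate}
Then $(F,G)$ is $2$-contractive. In particular, there is a unique solution $\xi$ on $\R$ that is bounded in probability. It is $L^2$-bounded, and all conclusions of Theorem \ref{contr} and Corollary \ref{rec} hold with $p=2$.

If $p\ge2$ and $\kappa_p>0$, then these conclusions hold with this $p$. Moreover,
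\begin{equation}\label{conv}
\|x(t;s,u)-\xi(t)\|_p\le Ne^{-\kappa_p(t-s)}\|u-\xi(s)\|_p\qquad(t\ge s)
\end{equation}
for $\mathcal F_s$-measurable $u\in L^p$. Finally, $\sup_t\|\xi(t)\|_p\le r_p$, where $r_p$ is the largest root of
\begin{equation}\label{radius}
2\nu r^2=2Nr(A_0+L_Fr)+(p-1)N^2(A_0+L_Gr)^2 .
\end{equation}
\end{theorem}

\begin{proof}
Let $p\ge2$, and let $x,x'$ be two solutions with initial values in $L^p$ at time $s$. Their difference satisfies the hypotheses of Corollary \ref{gron} with $\alpha=\ell_F$ and $\beta=\ell_G$. Taking $h\equiv1$ and using \eqref{Q}, we get
$$
\|x(t)-x'(t)\|_p\le N\|x(s)-x'(s)\|_p\exp\int_s^t\Big(N\ell_F(r)+\frac{p-1}2N^2\ell_G(r)^2-\nu\Big)dr .
$$
This proves $2$-contractivity under (a) or (b). When $\kappa_p>0$, it proves $p$-contractivity and \eqref{conv}. By uniqueness, $\xi$ does not depend on $p$.

Now assume (c). Choose $N'<N$ and $\delta>0$ such that $e^{\nu\tau}\|U(\tau)\|\le N'$ on $[0,\delta]$. The function $\lambda(n)=2nL_F+n^2L_G^2$ is strictly increasing on $[0,\infty)$, and $\lambda(N)=2\nu$. Take $p=2$ and $h(\tau)=1+\varepsilon\min\{\tau,\delta\}$. Treating $\tau<\delta$ and $\tau\ge\delta$ separately, we find
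$$
Q(1,L_F,L_G)\le\max\Big\{2\varepsilon+\lambda(N'),\ \lambda\Big(\frac N{1+\varepsilon\delta}\Big)\Big\}<2\nu
$$
for small $\varepsilon>0$. Corollary \ref{gron} again gives $2$-contractivity.

For the last assertion, let $\kappa_p>0$, $h\equiv1$ and $\bar m=\sup_t\|\xi(t)\|_*$, which is finite. Apply \eqref{key} to $\xi$ and let $s\to-\infty$. By (C1), (C2) and \eqref{Q},
$$
2\nu\bar m^2\le2N\bar m(A_0+L_F\bar m)+(p-1)N^2(A_0+L_G\bar m)^2 .
$$
This quadratic inequality has leading coefficient $2\kappa_p>0$. Hence $\bar m\le r_p$.
\end{proof}

\section{Divergence in semi-linear SDEs}

Fix $N\ge1$, $\nu>0$ and $L_F,L_G\ge0$. We first construct a non-normal generator which, in a limit, multiplies both coefficients by $N$.

Let $H_0$ be a Euclidean space, $H=H_0\times H_0$ and $c=\sqrt{N^2-1}$. For $x=(x_1,x_2)\in H$ and $u\in H_0$, put
$$
z(x)=x_1+cx_2,\qquad\Pi x=(z(x),0),\qquad Ju=N^{-1}(u,cu).
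$$
Then $\Pi$ is a projection of norm $N$, the map $J$ is an isometry, and $z(Ju)=Nu$. For $k\ge1$ let $A_k=-\nu I-k(I-\Pi)$. Then
\begin{equation}\label{Ak}
e^{tA_k}=e^{-\nu t}\big(e^{-kt}I+(1-e^{-kt})\Pi\big),\qquad\text{so that}\quad\|e^{tA_k}\|\le Ne^{-\nu t}.
\end{equation}
Let $f:H_0\to H_0$ and $g:H_0\to\mathrm{HS}(K,H_0)$ have Lipschitz constants at most $L_F$ and $L_G$. The equation
\begin{equation}\label{block}
dx=(A_kx+Jf(x_1))dt+Jg(x_1)dW
\end{equation}
satisfies \eqref{exp} and (C2). In the coordinates $z=z(x)$ and $x_2$, it reads
\begin{equation}\label{coord}
\begin{aligned}
dz&=(-\nu z+Nf(x_1))dt+Ng(x_1)dW,\\
dx_2&=\Big(-(\nu+k)x_2+\frac cNf(x_1)\Big)dt+\frac cNg(x_1)dW,
\end{aligned}
\end{equation}
where $x_1=z-cx_2$. We compare it with
\begin{equation}\label{limit}
d\zeta=(-\nu\zeta+Nf(\zeta))dt+Ng(\zeta)dW .
\end{equation}

\begin{lemma}\label{fast}
Let $p\ge2$ and $T>0$. Let $x$ solve \eqref{block} with $x(0)\in L^p$, and let $\zeta$ solve \eqref{limit} with $\zeta(0)=z(x(0))$. Then
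$$
\|x(T)-(\zeta(T),0)\|_p\le Ck^{-1/2}(1+\|x(0)\|_p),
$$
where $C$ does not depend on $k$ or $x(0)$.
\end{lemma}

\begin{proof}
Put $D=1+\|x(0)\|_p$. By \eqref{Ak} and \eqref{f1}, $\|x(t)\|_p\le CD$ on $[0,T]$, uniformly in $k$. Apply variation of constants and the Burkholder--Davis--Gundy inequality to the second equation of \eqref{coord}. This gives
$$
\|x_2(t)\|_p\le C(e^{-kt}+k^{-1/2})D .
$$
Let $\Delta=z(x)-\zeta$. Then $\Delta(0)=0$ and $x_1-\zeta=\Delta-cx_2$. The first equation of \eqref{coord} yields
$$
\|\Delta(t)\|_p^2\le C\int_0^t\big(\|\Delta(r)\|_p^2+\|x_2(r)\|_p^2\big)dr\le C\int_0^t\|\Delta(r)\|_p^2dr+\frac{CD^2}k .
$$
Gronwall's lemma and the bound $e^{-kT}\le Ck^{-1/2}$ complete the proof.
\end{proof}

Call an equation of the form \eqref{SDE} \emph{admissible} if it is autonomous and satisfies \eqref{exp} and (C2) with the given constants. Call it \emph{divergent} if every solution on every half-line $[s,\infty)$ satisfies $|x(t)|\to\infty$ in probability as $t\to+\infty$.

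\begin{theorem}\label{sharp}
The following statements hold.
\begin{enumerate}
\item If $\kappa_2\le0$, there is a divergent admissible equation with $K=\R$ and affine $F,G$. For $N=1$ one can take $H=\R^2$.
\item If $\kappa_2<0$, there is a divergent admissible equation with $H$ and $K$ finite-dimensional.
\item If $p\ge2$ and $\kappa_p<0$, there is an admissible equation with $H=\R^2$ and $K=\R$ that has no $L^p$-bounded solution on $\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). Decreasing $L_F$ and $L_G$ if necessary, we may assume that $\kappa_2=0$. Take $H_0=\mathbb C$, regarded as $\R^2$, and
$$
f(u)=L_Fu+1/N,\qquad g(u)=iL_Gu .
$$
The noise acts by rotation, which is a classical way to destabilize an equation. With $\beta=NL_G$, equation \eqref{limit} becomes $d\zeta=(1-\frac12\beta^2\zeta)dt+i\beta\zeta\,dW$. Normalizing $W(0)=0$, we obtain
\begin{equation}\label{zeta}
\zeta(t)=e^{i\beta W(t)}(\zeta(0)+\Gamma(t)),\qquad\Gamma(t)=\int_0^te^{-i\beta W(r)}dr .
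\end{equation}

\emph{Step 1: $|\Gamma(t)|\to\infty$ in probability.} This is clear for $\beta=0$. For $\beta>0$, It\^o's formula gives
$$
\int_0^t\sin\beta W\,dr=\frac2\beta S(t)-\frac2{\beta^2}\sin\beta W(t),\qquad S(t)=\int_0^t\cos\beta W\,dW .
$$
In the same way, $\|\int_0^t\cos2\beta W\,dr\|_2=O(\sqrt t)$, so $\langle S\rangle_t/t\to1/2$ in probability. By the martingale central limit theorem, $t^{-1/2}S(t)$ converges in law to a nondegenerate Gaussian. Hence so does $t^{-1/2}\,\mathrm{Im}\,\Gamma(t)$, and the claim follows.

If $N=1$, equation \eqref{limit} is itself admissible, with $A=-\nu I$, and (1) is proved. From now on let $N>1$.

\emph{Step 2: the stationary laws of \eqref{block} escape as $k\to\infty$.} Since $A_k$ is bounded, Theorem \ref{main}(c) applies to \eqref{block}. Thus \eqref{block} has an invariant law $\pi_k$, and the law of every solution converges weakly to $\pi_k$. Let $B_R$ be the closed ball of radius $R$ about $0$. We claim that
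$$
\theta:=\sup_{R>0}\limsup_{k\to\infty}\pi_k(B_R)=0 .
$$
Suppose not, and choose $R$ with $\limsup_k\pi_k(B_R)>2\theta/3$. By Step 1 there is $T$ such that
$$
\P\big(|\Gamma(T)|>(N+1)R+1\big)\ge3/4 .
$$
Put $R'=NR+T+1$, and let $x(0)\in B_R$ be deterministic. Then $|\zeta(0)|\le NR$ and $|\Gamma(T)|\le T$. By \eqref{zeta}, we have $R+1<|\zeta(T)|\le R'-1$ with probability at least $3/4$. By Lemma \ref{fast}, for all large $k$ and uniformly in $x(0)\in B_R$,
$$
\P\big(x(T)\in B_{R'}\setminus B_R\big)\ge1/2 .
$$
Invariance of $\pi_k$ now gives $\pi_k(B_{R'})\ge\frac32\pi_k(B_R)$. Hence $\limsup_k\pi_k(B_{R'})>\theta$, a contradiction.

\emph{Step 3: the direct sum.} For $j\ge1$ choose $k_j$ with $\pi_{k_j}(B_{j2^j})\le1/j$. Let $H$ be the Hilbert sum of countably many copies of $\mathbb C^2$, with elements $x=(x^j)_{j\ge1}$. Define
$$
U(t)=\bigoplus_je^{tA_{k_j}},\qquad F(x)^j=J(L_Fx^j_1+2^{-j}/N),\qquad G(x)^j=J(iL_Gx^j_1).
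$$
By \eqref{Ak}, $U$ is a $C_0$-semigroup satisfying \eqref{exp}, so the equation is admissible. If $x$ is any solution, then $2^jx^j$ solves \eqref{block} with $k=k_j$. Since balls are closed, weak convergence gives, for $j\ge R$,
$$
\limsup_{t\to\infty}\P(|x(t)|\le R)\le\limsup_{t\to\infty}\P\big(2^jx^j(t)\in B_{j2^j}\big)\le\pi_{k_j}(B_{j2^j})\le1/j .
$$
Letting $j\to\infty$ shows that the equation is divergent.

\medskip
(2). By (1) we may assume that $N>1$.

Suppose first that $L_G=0$, so that $NL_F>\nu$. Take $H_0=\R$ and $g=0$. Define the linear functional $\Lambda(x)=-(A_k^{-1}x)_1$. Since $-A_k^{-1}=\nu^{-1}\Pi+(\nu+k)^{-1}(I-\Pi)$, we have $b_k:=\Lambda(J1)\to N/\nu$ as $k\to\infty$. For large $k$, the function $f(u)=(1+u)/b_k$ therefore has Lipschitz constant at most $L_F$. Along any solution of \eqref{block},
$$
\frac d{dt}\Lambda(x)=-x_1+(1+x_1)=1,
$$
so the equation is divergent.

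Now let $L_G>0$. Choose $d\ge3$ with $NL_F+\frac{d-2}{2d}N^2L_G^2>\nu$. Take $H_0=K=\R^d$ and
$$
f(u)=L_Fu,\qquad g(u)=d^{-1/2}(1+L_G^2|u|^2)^{1/2}I .
$$
Use the coordinates $z$ and $y=x_2$. The generator of \eqref{coord} is $\mathscr A=\mathscr A_0-k\,y\cdot\nabla_y$. Here $\mathscr A_0$ does not depend on $k$, and its drift and noise coefficients grow at most linearly.

For $z\ne0$ put $\varrho=|y|/|z|$ and $\Theta=1+\varrho^2+|z|^{-2}$. We have $\langle z,x_1\rangle\ge(1-c\varrho)|z|^2$ and $|x_1|^2\ge(1-c\varrho)^2|z|^2$. Therefore
$$
\mathscr A\log|z|=-\nu+NL_F\frac{\langle z,x_1\rangle}{|z|^2}+\frac{(d-2)N^2}{2d}\cdot\frac{1+L_G^2|x_1|^2}{|z|^2}\ge4a\Theta-C_1\varrho,
$$
with $a,C_1>0$ independent of $k$. The function $\chi=|y|^2/(|z|^2+|y|^2)$ is smooth off the origin and homogeneous of degree zero. Hence
$$
|\mathscr A_0\chi|\le C_2\Theta,\qquad y\cdot\nabla_y\chi=\frac{2\varrho^2}{(1+\varrho^2)^2}.
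$$
Put $\eta=a/C_2$ and $V=\log|z|-\eta\chi$. The inequality $C_1\varrho\le a(1+\varrho^2)$ holds outside a compact subinterval of $(0,\infty)$. So we can fix $k$ large enough that
$$
C_1\varrho\le a\Theta+\frac{2k\eta\varrho^2}{(1+\varrho^2)^2}\qquad\text{for all }\varrho\ge0 .
$$
Then $\mathscr AV\ge2a\Theta$. Since $|\nabla V|\le C/|z|$, the quadratic variation of $V$ along a solution has density at most $C_3\Theta$. For small $\varepsilon>0$ it follows that
$$
\mathscr Ae^{-\varepsilon V}\le-\varepsilon a\,e^{-\varepsilon V}\qquad(z\neq0).
$$
On the event $z(t_0)\ne0$, the process $e^{\varepsilon(at-V)}$, $t\ge t_0$, is thus a nonnegative local supermartingale up to the first zero of $z$. In particular it is a.s. bounded. Since $V\le\log|z|$, the process $z$ has no zero after $t_0$, and $|z(t)|\to\infty$ a.s. on this event. Finally, the quadratic variation of $z$ is strictly increasing, so a.s. $z(t_0)\ne0$ for some rational $t_0$. The equation is therefore divergent.

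\medskip
(3). Take $H_0=K=\R$, $f(u)=L_Fu$ and $g(u)=(1+L_G^2u^2)^{1/2}$. Let $\mathscr A$ now be the generator of \eqref{limit}, and let $V(u)=(\varepsilon+u^2)^{p/2}$. We have
$$
V''(u)=p(\varepsilon+u^2)^{p/2-1}\Big(p-1-\frac{(p-2)\varepsilon}{\varepsilon+u^2}\Big),
$$
and the last factor is at least $1$. So, for small $\varepsilon>0$,
$$
\mathscr AV\ge p(\varepsilon+u^2)^{p/2-1}\Big(|\kappa_p|u^2+\frac{N^2}2-\frac{p-2}2N^2L_G^2\varepsilon\Big)\ge p|\kappa_p|V .
$$
It follows that $\sqrt\varepsilon+\|\zeta(T)\|_p\ge e^{|\kappa_p|T}\max\{\sqrt\varepsilon,\|\zeta(0)\|_p\}$. Fix $T$ so large that
$$
\|\zeta(T)\|_p\ge4(1+\|\zeta(0)\|_p)\qquad\text{for all }\zeta(0)\in L^p .
$$
Then fix $k$ such that $Ck^{-1/2}\le1/(2N)$ in Lemma \ref{fast}.

Suppose that $x$ solves \eqref{block} on $\R$ and that $m_0=\sup_t\|x(t)\|_p<\infty$. Put $m_1=\sup_t\|z(x(t))\|_p$. Apply Lemma \ref{fast} on each interval $[t,t+T]$ and take suprema over $t$. This gives
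$$
\sup_t\|x_2(t)\|_p\le\frac{1+m_0}{2N},\qquad m_0\ge4(1+m_1)-\frac{1+m_0}2 .
$$
Since $|x|\le|z(x)|+N|x_2|$, the first inequality implies $1+m_0\le2(1+m_1)$. The second then gives $m_0\ge\frac32(1+m_0)$, which is impossible.
\end{proof}

\begin{coro}\label{iff}
Given $N,\nu,L_F,L_G$, consider the following assertion: every equation \eqref{SDE} satisfying \eqref{exp}, {\rm(C1)} and {\rm(C2)}, with continuous Poisson stable coefficients, has a solution that is Poisson stable in distribution.
\begin{enumerate}
\item The assertion is true if and only if $2NL_F+N^2L_G^2<2\nu$. This remains so if only one-dimensional noise is allowed.
\item If only finite-dimensional $H$ are allowed, the assertion is true if and only if either $2NL_F+N^2L_G^2<2\nu$, or equality holds and $N>1$.
\end{enumerate}
\end{coro}

\begin{proof}
Sufficiency follows from Theorem \ref{main}(a), (c), because $\|U(t)\|\to1$ as $t\downarrow0$ in finite dimensions. For necessity, use Theorem \ref{sharp}(1), (2). Autonomous coefficients are Poisson stable. For a divergent equation, the law of $x(t_n)$ cannot converge to that of $x(0)$ along a sequence $t_n\to+\infty$.
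\end{proof}

\section{Applications}

Optimality in Corollary \ref{iff} refers to the class of all equations with given constants. A particular equation may be contractive beyond the threshold, and then Theorem \ref{contr} still applies. The first example is of this kind. It also shows that the planar example in Theorem \ref{sharp}(1) has the least possible dimension.

\begin{example}\rm
Let $H=K=\R$, $A=-\nu$ and $L_F<\nu$, with $L_G$ arbitrary. The difference $\Delta$ of two solutions satisfies
$$
d\Delta=(a(t)-\nu)\Delta\,dt+b(t)\Delta\,dW,
$$
where $a,b$ are adapted, $|a|\le L_F$ and $|b|\le L_G$. The stochastic exponential of $\int b\,dW$ has mean one. Hence $\E|\Delta(t)|\le e^{-(\nu-L_F)(t-s)}\E|\Delta(s)|$, and the equation is $1$-contractive.

For instance, consider
$$
dy=(-5y+4\sin y+\cos t)dt+\sigma y\sin\Big(\frac1{2+\cos t+\cos\sqrt2t}\Big)dW,\qquad\sigma\in\R .
$$
The time-dependent factor in the noise is Bochner almost automorphic, but it is not uniformly continuous \cite[Remark 2.20]{CL}. By Corollary \ref{rec}(4), for every $\sigma$ the unique solution that is bounded in probability is Bohr almost automorphic in distribution. For small noise of this form, \cite[Example 6.1]{CL} obtains Levitan almost periodicity.
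\end{example}

\begin{example}\rm
Put $b(t)=\frac12(\cos t+\cos\sqrt2t)$ and $f(t,u)=u\sin\big(b(t)\log(1+u^2)\big)$. On $(0,1)$, with Dirichlet boundary conditions, consider the cross-diffusion system
\begin{align*}
du&=(u_{yy}-10v_{yy}+f(t,v)+1)dt+2v\cos t\,dW,\\
dv&=(11v_{yy}+f(t,u))dt+2u\cos t\,dW .
\end{align*}
Take $H=L^2(0,1)^2$. On the $j$-th Fourier mode, the linear part is the matrix of \eqref{Ak} with $c=1$, decay rate $\pi^2j^2$ and $k=10\pi^2j^2$. So \eqref{exp} holds with $N=\sqrt2$ and $\nu=\pi^2$. The symmetric part of the diffusion matrix is indefinite, so no operator $A-\lambda I$ is dissipative in $H$.

Since $|\partial_uf|\le\sqrt5$, we may take $L_F=\sqrt5$ and $L_G=2$. Then
$$
2NL_F+N^2L_G^2=2\sqrt{10}+8<2\pi^2 .
$$
By dominated convergence, the coefficients are quasi-periodic in $(Y,\rho_c)$, with frequencies $1$ and $\sqrt2$. By Theorem \ref{main}, the system has a unique solution that is bounded in probability. Its law on path space is quasi-periodic with the same frequencies, and it attracts all solutions with square-integrable initial values exponentially in mean square.

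With these $N$ and $\nu$, condition \eqref{old} would require $\mathcal L<1.06$. Condition (C3) also fails. Indeed, for $R\ge1$ the vector $x_R=(R\mathbf 1_{(0,R^{-2})},0)$ has norm one, and
$$
|F(t,x_R)-F(t',x_R)|=|\sin(b(t)\vartheta)-\sin(b(t')\vartheta)|,\qquad\vartheta=\log(1+R^2).
$$
If $b(t)\ne b(t')$, the mean square of the right-hand side over $\vartheta$ is at least $1/2$. Its supremum over $R$ is then at least $1/\sqrt2$, however close $t'$ is to $t$.
\end{example}

\end{document}
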